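\documentclass[10pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theointro}{Theorem}
\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
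\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}

\title[A short proof of base change in Berkovich geometry]{A short proof of base change for coherent cohomology in Berkovich geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

We give a short proof of Daylies's flat and proper base change theorems for coherent sheaves on Berkovich spaces. Both follow from one comparison between the ordinary and the completed base change of a \v{C}ech complex, which we obtain by factoring a morphism through its graph.

\section{Introduction}

\subsection{Motivation}

Let $k$ be a complete non-archimedean field, possibly trivially valued. Consider a cartesian square
\begin{equation}\label{square}
\vcenter{\xymatrix{
X' \ar[r]^{f'} \ar[d]_{p'} & S' \ar[d]^{p} \\
X \ar[r]^{f} & S
}}
\end{equation}
of $k$-analytic spaces, not necessarily strict or good, in which $f$ is proper. Given a coherent sheaf $\cF$ on $X$, one would like to recover the cohomology of $p'^*\cF$ from that of $\cF$. For schemes, this amounts to tensoring a \v{C}ech complex with an algebra, and homological algebra does the rest (see section 5 of \cite{Mum}). For analytic spaces the tensor product has to be completed, and one must control the effect of the completion on cohomology.

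Statements of this kind appear in section 3.3 of \cite{Ber90}. Daylies \cite{Day} pointed out that the algebraic arguments do not carry over as they stand, and proved Theorems \ref{flat}, \ref{proper} and \ref{grauert} below. The proofs in \cite{Day} rest on Ducros's d\'evissages and the local structure of quasi-smooth morphisms \cite{Duc18}, on flat descent, and on a local factorization theorem from the theory of relative dimension. For rigid spaces, Porta and Yu had obtained a base change theorem within derived analytic geometry (theorem 6.8 of \cite{PY}), and Heuer has since proved a version of Theorem \ref{proper}, locally on the base, by flattening formal models (proposition 3.2 of \cite{Heu}).

Our purpose is to show that none of this machinery is needed. Beyond the basic theory of affinoid algebras, we use only Kiehl's finiteness theorem and the exactness of the completed tensor product over a field. Both are also used in \cite{Day}.

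\subsection{Overview of our results}

Flatness of analytic morphisms and sheaves is meant in the sense of Ducros, as in \cite{Day}. It is recalled in \ref{defflat}.

\subsubsection{Flat base change for coherent cohomology}

\begin{theointro}[Daylies]\label{flat}
In the square \eqref{square}, let $f$ be proper and $p$ be flat. For every coherent sheaf $\cF$ on $X$ and every $n\geq 0$, the base change map $p^*R^nf_*\cF\to R^nf'_*(p'^*\cF)$ is an isomorphism.
\end{theointro}

Here is the argument. Take $S=\cM(\cA)$ and $S'=\cM(\cB)$, and let $C^*$ be a \v{C}ech complex of $\cF$. We show that $C^*\otimes_\cA\cB\to C^*\hot_\cA\cB$ is a quasi-isomorphism. To do so, we factor $p$ as its graph $S'\to S\times S'$ followed by the projection to $S$. Base change along the projection is the exact functor $-\hot_k\cB$. Base change along the graph, which is a closed immersion, is an ordinary tensor product. All that remains is the vanishing of some ordinary Tor modules over $\cA\hot_k\cB$. This comes from the symmetry
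\[
\Tor_i^{\cA\hot_k\cB}(M\hot_k\cB,\ \cB)\simeq\Tor_i^{\cD\hot_k\cA}(M,\ \cD\hot_k\cB),
\]
where $M$ is the module of sections of $\cF$ on an affinoid domain $\cM(\cD)$ of $X$. The symmetry is proved by computing both sides over $\cD\hot_k\cA\hot_k\cB$, and its right-hand side vanishes for $i>0$ when $p$ is flat.

The devices used here have a long history. Factoring through the graph is standard in algebraic and complex geometry, and the symmetry is a form of Serre's reduction to the diagonal (chapter V of \cite{Ser}). Related Tor computations over relative Tate algebras occur in \cite{Sch} and in the appendix of \cite{GL}. The vanishing statement is a relative of the exactness result 4.5.7 of \cite{Duc18}, which \cite{Day} uses and we do not. Our treatment of the projection is the usual argument for ground field extensions (see \cite{Duc06}), applied in \cite{Day} to polydisks as well. Our contribution is the observation that these devices, put together, prove the theorems in full.

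\subsubsection{Proper base change for coherent cohomology}

If $\cF$ is flat over $S$ and $p$ is arbitrary, it is the left-hand side of the symmetry that vanishes. The same argument then gives the second theorem.

\begin{theointro}[Daylies]\label{proper}
Let $X$ be proper over a $k$-affinoid space $\cM(\cA)$, and let $\cF$ be an $\cM(\cA)$-flat coherent sheaf on $X$. There is a bounded complex $K^*$ of finite projective $\cA$-modules with natural isomorphisms
\[
H^n(K^*\otimes_\cA\cB)\xrightarrow{\ \sim\ }H^n(X_\cB,\cF_\cB)
\]
for all $n$, all affinoid algebras $\cB$ over a complete extension of $k$, and all morphisms $\cM(\cB)\to\cM(\cA)$.
\end{theointro}

For completeness, we also recall how this yields the semicontinuity theorem (\ref{semi}) and the following analogue of Grauert's theorem.

\begin{theointro}[Daylies]\label{grauert}
Let $f:X\to S$ be proper, where $S$ is a connected and reduced $k$-analytic space, and let $\cF$ be an $S$-flat coherent sheaf on $X$. For $s\in S$, write $\beta^n_s:R^nf_*\cF\otimes_{\cO_S}\cH(s)\to H^n(X_s,\cF_s)$ for the natural map. Given $n\geq 0$, the dimension of $H^n(X_s,\cF_s)$ over $\cH(s)$ is independent of $s$ if and only if $R^nf_*\cF$ is locally free and every $\beta^n_s$ is bijective. In that case every $\beta^{n-1}_s$ is bijective too.
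\end{theointro}

\section{Flat base change}

In this section we compare the two base changes of a \v{C}ech complex and deduce Theorem \ref{flat}. We begin with the results that we quote.

Sheaves are taken for the $G$-topology, and $\hot$ without a subscript means $\hot_k$. An \emph{affinoid algebra}, with no field specified, is an $L$-affinoid algebra for some complete extension $L$ of $k$. If $\cA$ is $k$-affinoid and $\cB$ is $L$-affinoid, then $\cA\hot\cB=\cA_L\hot_L\cB$ is $L$-affinoid. A bounded linear map is \emph{admissible} if the quotient norm and the induced norm on its image are equivalent.

We use the following facts from chapter 2 of \cite{Ber90}. Affinoid algebras are noetherian. A finite module over an affinoid algebra has a canonical Banach structure, as an admissible quotient of a finite free module. Its submodules are closed, and linear maps between finite modules are bounded and admissible. Coherent sheaves on an affinoid space correspond to finite modules and have no higher cohomology.

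\begin{prop}[Gruson; {\cite[\S 3.2, th\'eor\`eme 1]{Gru}}]\label{gruson}
For every $k$-Banach space $V$, the functor $-\hot V$ preserves admissible short exact sequences of $k$-Banach spaces. Consequently, it commutes with the cohomology of any complex of Banach spaces whose differentials are admissible.
\end{prop}

The case of a trivial valuation reduces to the other one by extending scalars to $k'=k(\!(T)\!)$, with $|T|=1/2$. Indeed, $E\hot k'$ is the space of series $\sum_{j\in\mathbb Z}e_jT^j$ with $e_j\in E$ and $\|e_j\|2^{-j}\to0$ as $|j|\to\infty$. So $-\hot k'$ preserves admissible exact sequences, and the constant coefficient makes $E$ a functorial direct summand of $E\hot k'$.

\begin{prop}[Kiehl; {\cite[theorem 3.3]{Kie}, \cite[3.3.5]{Ber90}}]\label{kiehl}
If $f:X\to S$ is proper and $\cF$ is coherent, then $R^nf_*\cF$ is coherent. On an affinoid domain $V$ of $S$, it corresponds to the finite $\cO(V)$-module $H^n(f^{-1}(V),\cF)$.
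\end{prop}

\begin{defi}[Ducros; {\cite[\S 4.1]{Duc18}}]\label{defflat}
Let $Y\to S$ be a morphism of good spaces. A coherent sheaf on $Y$ is \emph{naively flat} over $S$ if its stalk at every point $y$, for the ordinary topology, is flat over the local ring of $S$ at the image of $y$. It is \emph{flat} over $S$ if it is naively flat after base change to any good space over $S$, defined over any complete extension of $k$. For arbitrary spaces, one requires this on each good analytic domain of $Y$, over each good analytic domain of $S$ containing its image. The morphism is flat if $\cO_Y$ is flat over $S$.
\end{defi}

Now fix a $k$-affinoid algebra $\cA$, a proper space $X$ over $\cM(\cA)$ and a coherent sheaf $\cF$ on $X$. Being compact and separated, $X$ has a finite affinoid $G$-covering with affinoid intersections. Let $(C^*,d)$ be the alternating \v{C}ech complex of $\cF$ for this covering. It is a bounded complex of Banach $\cA$-modules. If $\cB$ is an affinoid algebra and $p:\cM(\cB)\to\cM(\cA)$ is a morphism, then $C^*\hot_\cA\cB$ is the \v{C}ech complex of $\cF_\cB$ for the induced affinoid covering of $X_\cB$, so its cohomology is $H^*(X_\cB,\cF_\cB)$.

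\begin{theo}\label{comparison}
Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $\cB$ is $k$-affinoid and $p$ is flat;
\item[(b)] $\cF$ is flat over $\cM(\cA)$.
\end{enumerate}
Then the natural map $C^*\otimes_\cA\cB\to C^*\hot_\cA\cB$ is a quasi-isomorphism.
\end{theo}

The first two lemmas translate \ref{gruson} and \ref{defflat} into commutative algebra.

\begin{lemma}\label{product}
Let $\cE$ be an affinoid algebra and $V$ a commutative $k$-Banach algebra. Then $N\otimes_\cE(\cE\hot V)=N\hot V$ for every finite $\cE$-module $N$, and $\cE\hot V$ is a flat $\cE$-algebra.
\end{lemma}

\begin{proof}
Exact sequences of finite $\cE$-modules are admissible, so $N\mapsto N\hot V$ is exact on finite modules by \ref{gruson}. The natural map $N\otimes_\cE(\cE\hot V)\to N\hot V$ is bijective when $N$ is finite free, hence for all finite $N$ by taking a presentation. Thus $-\otimes_\cE(\cE\hot V)$ is exact on finite modules, which implies flatness.
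\end{proof}

\begin{lemma}\label{algflat}
Let $\cM(\cD)\to\cM(\cA)$ be a morphism of $k$-affinoid spaces, and let $M$ be a finite $\cD$-module whose associated sheaf is flat over $\cM(\cA)$. Then $M\hot\cE$ is a flat $\cA\hot\cE$-module for every affinoid algebra $\cE$. In particular, $M$ is a flat $\cA$-module.
\end{lemma}

\begin{proof}
Write $\cA'$, $\cD'$, $M'$ for the completed tensor products with $\cE$. By \ref{product}, $M'=M\otimes_\cD\cD'$, so the sheaf associated with $M'$ is naively flat over $\cM(\cA')$. Let $\mathfrak q$ be a prime of $\cD'$. By 2.1.1 and 2.1.4 of \cite{Ber93}, there is a point $y\in\cM(\cD')$ above $\mathfrak q$, its local ring $\cO_y$ is faithfully flat over $\cD'_{\mathfrak q}$, and the local rings of $\cM(\cA')$ are flat over $\cA'$. The stalk $M'_{\mathfrak q}\otimes_{\cD'_{\mathfrak q}}\cO_y$ is therefore flat over $\cA'$, and so is $M'_{\mathfrak q}$. As $\mathfrak q$ is arbitrary, $M'$ is flat over $\cA'$.
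\end{proof}

Next comes a classical complement to Kiehl's theorem. We include its proof because the open mapping theorem is not available over a trivially valued field.

\begin{lemma}\label{admissible}
The differentials of $C^*$ are admissible, and the quotient norm on $H^n(C^*)$ defines its canonical Banach structure as a finite $\cA$-module.
\end{lemma}

\begin{proof}
Suppose first that the valuation is non-trivial, and let $Z\subset C^n$ be the closed submodule of cocycles. By \ref{kiehl}, there is a linear map $\sigma:\cA^m\to Z$ such that $(d,\sigma):C^{n-1}\oplus\cA^m\to Z$ is surjective, hence open. The preimage of $dC^{n-1}$ is $C^{n-1}\oplus N$ for a submodule $N$ of $\cA^m$, so it is closed. Thus $dC^{n-1}$ is closed in $Z$. By the open mapping theorem, $d$ is admissible and $\cA^m/N\to H^n(C^*)$ is an isomorphism of Banach modules.

If the valuation is trivial, the first case applies to $C^*\hot k'$, which is the \v{C}ech complex of $\cF_{k'}$. Its direct summand $C^*$ therefore has admissible differentials. So $H=H^n(C^*)$ is a Banach module, and $H\hot k'=H^n(C^*\hot k')$ is a finite $\cA_{k'}$-module with its canonical structure. The submodule generated by $H$ is dense and closed, so it is everything. Hence there is a linear map $\sigma:\cA^m\to H$ such that $\sigma\hot k'$ is surjective, and thus admissible. Its direct summand $\sigma$ is then an admissible surjection.
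\end{proof}

We shall use two facts from homological algebra. First, if $\Lambda\to\Lambda'$ is a flat ring map, $P$ is a $\Lambda'$-module and $Q$ is a $\Lambda$-module, then
\begin{equation}\label{rings}
\Tor_i^{\Lambda}(P,Q)=\Tor_i^{\Lambda'}(P,\Lambda'\otimes_\Lambda Q),
\end{equation}
as one sees by tensoring a free resolution of $Q$ with $\Lambda'$. For the second fact, call a $\Lambda$-module $P$ \emph{$Q$-acyclic} if $\Tor_i^\Lambda(P,Q)=0$ for all $i>0$.

\begin{lemma}\label{cone}
A quasi-isomorphism between bounded above complexes of $Q$-acyclic modules remains a quasi-isomorphism after applying $-\otimes_\Lambda Q$.
\end{lemma}

\begin{proof}
Its cone $E^*$ is exact, so it breaks into sequences $0\to Z^j\to E^j\to Z^{j+1}\to0$. By descending induction every $Z^j$ is $Q$-acyclic, so these sequences stay exact after tensoring with $Q$.
\end{proof}

We now come to the heart of the proof. Put $\cR=\cA\hot\cB$, and view $\cB$ as an $\cR$-module through the map $a\otimes b\mapsto ab$, which defines the graph of $p$. This map has a bounded section, so it is an admissible surjection.

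\begin{lemma}\label{key}
Let $U=\cM(\cD)$ be an affinoid domain of $X$, and let $M=\cF(U)$.
\begin{enumerate}
\item The natural map $(M\hot\cB)\otimes_\cR\cB\to M\hot_\cA\cB$ is bijective.
\item Under either hypothesis of \ref{comparison}, $\Tor_i^\cR(M\hot\cB,\cB)=0$ for all $i>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $I=\ker(\cR\to\cB)$. Since $M\hot\cB$ is a finite Banach module over the affinoid algebra $\cD\hot\cB$, its submodule $I\cdot(M\hot\cB)$ is closed. The quotient $(M\hot\cB)\otimes_\cR\cB$ is thus complete, and equals $(M\hot_\cA\cR)\hot_\cR\cB=M\hot_\cA\cB$.

(2) Put $\cR'=\cD\hot\cA$, and view $M$ as a finite $\cR'$-module through the admissible surjection $\cR'\to\cD$ given by multiplication. Consider
\[
\cT=\cD\hot\cA\hot\cB=\cD\hot\cR=\cR'\hot\cB.
\]
By \ref{product}, $\cT$ is flat over both $\cR$ and $\cR'$, and
\[
\cT\otimes_\cR\cB=\cD\hot\cB,\qquad M\otimes_{\cR'}\cT=M\hot\cB.
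\]
The middle factor $\cA$ of $\cT$ acts through $\cB$ on the first module, and through $M$ on the second. Applying \eqref{rings} to $\cR\to\cT$ and then to $\cR'\to\cT$, we get
\[
\Tor_i^{\cR}(M\hot\cB,\ \cB)=\Tor_i^{\cT}(M\hot\cB,\ \cD\hot\cB)=\Tor_i^{\cR'}(M,\ \cD\hot\cB).
\]
Let $i>0$. In case (a), apply \ref{algflat} to the structure sheaf of $\cM(\cB)$, with $\cE=\cD$. It shows that $\cD\hot\cB$ is flat over $\cR'$, so the right-hand side is zero. In case (b), apply \ref{algflat} to $M$, with $\cE=\cB$. It shows that $M\hot\cB$ is flat over $\cR$, so the left-hand side is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
Consider the natural map of bounded complexes of $\cR$-modules
\[
u:C^*\otimes_\cA\cR\longrightarrow C^*\hot\cB.
\]
The algebra $\cR$ is flat over $\cA$ by \ref{product}. Using \ref{admissible}, \ref{product} and \ref{gruson}, we obtain
\[
H^n(C^*\otimes_\cA\cR)=H^n(C^*)\otimes_\cA\cR=H^n(C^*)\hot\cB=H^n(C^*\hot\cB).
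\]
This identification is $\cR$-linear and sends $[z\otimes1]$ to $[z\otimes1]$ for every cocycle $z$, so it is $H^n(u)$. Hence $u$ is a quasi-isomorphism.

The terms of $C^*\hot\cB$ are $\cB$-acyclic over $\cR$ by part (2) of \ref{key}. So are the terms of $C^*\otimes_\cA\cR$: by \eqref{rings} we have $\Tor_i^\cR(C^j\otimes_\cA\cR,\cB)=\Tor_i^\cA(C^j,\cB)$, and one of $\cB$, $C^j$ is flat over $\cA$ by \ref{algflat}. By \ref{cone}, $u\otimes_\cR\cB$ is a quasi-isomorphism. By part (1) of \ref{key}, it is the map $C^*\otimes_\cA\cB\to C^*\hot_\cA\cB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
The space $S'$ is $G$-covered by affinoid domains each of which maps into an affinoid domain of $S$. By \ref{kiehl}, we may thus take $S=\cM(\cA)$ and $S'=\cM(\cB)$, and check the assertion on global sections. There the base change map is the composite
\[
H^n(C^*)\otimes_\cA\cB\longrightarrow H^n(C^*\otimes_\cA\cB)\longrightarrow H^n(C^*\hot_\cA\cB).
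\]
The first arrow is bijective because $\cB$ is flat over $\cA$ (\ref{algflat}), and the second is bijective by case (a) of \ref{comparison}.
\end{proof}

\section{Proper base change}

Case (b) of \ref{comparison} removes the completion from the problem. What is left is the algebra of section 5 of \cite{Mum}, which we recall.

\begin{proof}[Proof of Theorem \ref{proper}]
The complex $C^*$ is bounded and lies in degrees $\geq0$. Its terms are flat over the noetherian ring $\cA$ by \ref{algflat}, and its cohomology modules are finite by \ref{kiehl}. Choose a bounded above complex $P^*$ of finite free modules with a quasi-isomorphism $P^*\to C^*$. This map factors through a quasi-isomorphism $K^*\to C^*$, where
\[
K^*=(0\to K^0\to P^1\to P^2\to\cdots),\qquad K^0=\coker(P^{-1}\to P^0).
\]
The terms $P^j$ with $j\leq0$ form a free resolution of $K^0$. By \ref{cone}, for every $\cA$-module $N$ we have
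\[
\Tor_1^\cA(K^0,N)=H^{-1}(P^*\otimes_\cA N)=H^{-1}(C^*\otimes_\cA N)=0.
\]
So $K^0$ is finite and flat, hence projective. Finally, both arrows in
\[
K^*\otimes_\cA\cB\longrightarrow C^*\otimes_\cA\cB\longrightarrow C^*\hot_\cA\cB
\]
are quasi-isomorphisms, the first by \ref{cone} and the second by case (b) of \ref{comparison}.
\end{proof}

\begin{coro}\label{semi}
Let $f:X\to S$ be proper and let $\cF$ be an $S$-flat coherent sheaf on $X$. Each function $h^n(s)=\dim_{\cH(s)}H^n(X_s,\cF_s)$ is upper semicontinuous for the Zariski topology of $S$, and $\sum_n(-1)^nh^n$ is locally constant.
\end{coro}

\begin{proof}
The assertions are $G$-local, so let $S=\cM(\cA)$ and take $(K^*,\delta)$ as in Theorem \ref{proper}. Applying that theorem to the $\cH(s)$-affinoid algebra $\cH(s)$ gives
\begin{equation}\label{ranks}
h^n(s)=\rk_sK^n-\rk_s\delta^{n-1}-\rk_s\delta^n,
\end{equation}
where $\rk_s$ is the rank after tensoring with $\cH(s)$. These ranks factor through the continuous surjection $\cM(\cA)\to\Spec\cA$. On $\Spec\cA$, the rank of $K^n$ is locally constant, and the rank of $\delta^n$ is lower semicontinuous, as one sees from its minors. Both assertions follow.
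\end{proof}

\begin{proof}[Proof of Theorem \ref{grauert}]
If $R^nf_*\cF$ is locally free and every $\beta^n_s$ is bijective, then $h^n$ is constant because $S$ is connected.

Conversely, let $h^n$ be constant. The conclusions are $G$-local, so we may take $S=\cM(\cA)$ with $\cA$ reduced. By \eqref{ranks}, the lower semicontinuous functions $\rk\delta^{n-1}$ and $\rk\delta^n$ on $\Spec\cA$ have a locally constant sum, so each is locally constant. Over a reduced noetherian ring, a finite module with locally constant fiber dimension is projective (lemma 1 preceding corollary 2 in section 5 of \cite{Mum}). Thus $\coker\delta^{n-1}$ and $\coker\delta^n$ are projective. The images and kernels of these two maps are then direct summands, and their formation commutes with every extension of scalars. It follows that $H^n(K^*)$ is projective, and that the formation of $H^n(K^*)$ and of $H^{n-1}(K^*)=\coker(K^{n-2}\to\ker\delta^{n-1})$ commutes with $-\otimes_\cA\cH(s)$. We conclude by \ref{kiehl} and Theorem \ref{proper}.
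\end{proof}

\begin{thebibliography}{Duc18}

\bibitem[Ber90]{Ber90} V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys and Monographs 33, Amer. Math. Soc., 1990.

\bibitem[Ber93]{Ber93} V.~G. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993), 5--161.

\bibitem[Day]{Day} M. Daylies, \emph{Base change for coherent cohomology in Berkovich geometry}, arXiv:2211.17001.

\bibitem[Duc06]{Duc06} A. Ducros, \emph{Finitude cohomologique des morphismes propres en g\'eom\'etrie alg\'ebrique : une preuve transcendante sans techniques projectives}, arXiv:math/0612521.

\bibitem[Duc18]{Duc18} A. Ducros, \emph{Families of Berkovich spaces}, Ast\'erisque 400 (2018).

\bibitem[Gru]{Gru} L. Gruson, \emph{Th\'eorie de Fredholm $p$-adique}, Bull. Soc. Math. France 94 (1966), 67--95.

\bibitem[GL]{GL} H. Guo and S. Li, \emph{Period sheaves via derived de Rham cohomology}, arXiv:2008.06143.

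\bibitem[Heu]{Heu} B. Heuer, \emph{The relative Hodge--Tate spectral sequence for rigid analytic spaces}, arXiv:2402.00842.

\bibitem[Kie]{Kie} R. Kiehl, \emph{Der Endlichkeitssatz f\"ur eigentliche Abbildungen in der nichtarchimedischen Funktionentheorie}, Invent. Math. 2 (1967), 191--214.

\bibitem[Mum]{Mum} D. Mumford, \emph{Abelian varieties}, second edition, Oxford University Press, 1974.

\bibitem[PY]{PY} M. Porta and T.~Y. Yu, \emph{Derived Hom spaces in rigid analytic geometry}, arXiv:1801.07730.

\bibitem[Sch]{Sch} H. Schoutens, \emph{Rigid analytic flatificators}, arXiv:math/9702230.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Alg\`ebre locale. Multiplicit\'es}, Lecture Notes in Math. 11, Springer, 1965.

\end{thebibliography}

\end{document}
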